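# A short proof of the hydrodynamic and hydrostatic limits for the generalized contact process with slow reservoirs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mourragui, Saada and Velasco proved the hydrodynamic limit of a stirred contact process with sterile individuals and slow reservoirs. Under conditions on the rates, they also proved its hydrostatic limit. We give short proofs of both theorems in every dimension. We split the configuration into a part of bounded energy and a part no larger than white noise, and identify the reaction term by a maximum principle on the lattice. No entropy, reference measure, block estimate or dual process is needed. For the hydrostatic limit, one explicit barrier function suffices. It also removes all conditions on the rates, unless both faces are of Neumann type.

## 1. Model and results

### The particle system

Let $d\ge1$ and $B=(-1,1)\times\mathbb T^{d-1}$. The boundary $\Gamma$ of $B$ consists of the faces $\Gamma^\pm=\{\pm1\}\times\mathbb T^{d-1}$. Let $B_N=\{-N,\dots,N\}\times(\mathbb Z/N\mathbb Z)^{d-1}$, with faces $\Gamma_N^\pm$. For $\rho\in\mathbb R^3$ write $\rho_0=1-\rho_1-\rho_2-\rho_3$, and set
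$$\Sigma=\{\rho\in\mathbb R^3:\rho_0,\rho_1,\rho_2,\rho_3\ge0\}.$$
Fix $D,r,\lambda_1,\lambda_2>0$, exponents $\theta_\pm\ge0$, and a $C^2$ function $g$ from $\overline B$ to the interior of $\Sigma$. Put $b=g|_\Gamma$.

Each site of $B_N$ is empty (state 0), wild (1), sterile (2) or mixed (3). Let $\eta_i(x)$ be the indicator that $x$ is in state $i$, and let $\eta(x)=(\eta_1,\eta_2,\eta_3)(x)\in\Sigma$. The generator $L_N$ has three kinds of transitions.

- **Stirring.** The states at the ends of each nearest-neighbour bond are exchanged at rate $DN^2$.
- **Reactions.** At $x$, the transitions $0\to1$ and $2\to3$ have rate $\beta_x=\sum_{y\sim x}(\lambda_1\eta_1(y)+\lambda_2\eta_3(y))$. The transitions $0\to2$ and $1\to3$ have rate $r$. The transitions $1\to0$, $2\to0$, $3\to1$ and $3\to2$ have rate 1.
- **Reservoirs.** A site $x\in\Gamma_N^\pm$ is reset to state $i\in\{0,1,2,3\}$ at rate $N^{2-\theta_\pm}b_i(x/N)$.

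The chain is irreducible; let $\mu_N^{ss}$ be its invariant law. Let $\mathcal M$ be the compact space of positive measures on $\overline B$ of mass at most 3, with the weak topology. Given an initial law $\mu_N$, let $Q_N$ be the law in the Skorokhod space $D([0,T],\mathcal M^3)$ of
$$\pi^N(t)=N^{-d}\sum_x\eta(t,x)\delta_{x/N}.$$

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(B)$. On the lattice we use $\langle w,\phi\rangle_N=N^{-d}\sum_xw(x)\phi(x)$, with norm $\|\cdot\|_N$; functions on $\overline B$ are evaluated at $x/N$. Conversely, a lattice function is viewed as a step function on $B$, by taking its value at the nearest point $x/N$. For continuous $\phi$ and uniformly bounded lattice functions $w$, we have $\langle w,\phi\rangle_N=\langle w,\phi\rangle+o(1)$.

### The equation

Put $\beta(\rho)=2d(\lambda_1\rho_1+\lambda_2\rho_3)$ and
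$$
\begin{aligned}
F_1(\rho)&=\beta(\rho)\rho_0+\rho_3-(r+1)\rho_1,\\
F_2(\rho)&=r\rho_0+\rho_3-\beta(\rho)\rho_2-\rho_2,\\
F_3(\rho)&=\beta(\rho)\rho_2+r\rho_1-2\rho_3.
\end{aligned}
$$
Let $\Gamma_{\rm Dir}$, $\Gamma_{\rm Rob}$, $\Gamma_{\rm Neu}$ be the unions of the faces with $\theta_\pm<1$, $\theta_\pm=1$, $\theta_\pm>1$, respectively. The hydrodynamic equation is $\partial_t\rho=D\Delta\rho+F(\rho)$, with
$$\rho=b\ \text{ on }\Gamma_{\rm Dir},\qquad D\partial_n\rho=b-\rho\ \text{ on }\Gamma_{\rm Rob},\qquad \partial_n\rho=0\ \text{ on }\Gamma_{\rm Neu},$$
where $n$ is the outward normal.

As in [MSV], a *solution* is a bounded function $\rho$ with components in $L^2(0,T;H^1(B))$ such that
$$
\begin{aligned}
\langle\rho_i(t),G(t)\rangle-\langle\rho_i(0),G(0)\rangle
=\int_0^t\Big[&\langle\rho_i,\partial_sG+D\Delta G\rangle+\langle F_i(\rho),G\rangle+\int_{\Gamma_{\rm Rob}}(b_i-\rho_i)G\\
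&-D\int_{\Gamma_{\rm Dir}}b_i\,\partial_nG-D\int_{\Gamma\setminus\Gamma_{\rm Dir}}\rho_i\,\partial_nG\Big]ds
\end{aligned}\tag{1}
$$
for $i=1,2,3$, all $t\le T$, and all $G\in C^{1,2}([0,T]\times\overline B)$ vanishing on $\Gamma_{\rm Dir}$. Boundary values are traces. A solution is *stationary* if it does not depend on time.

**Theorem 1 (hydrodynamic limit).** Let $\theta_\pm\ge0$ be arbitrary.

(a) For any initial laws $\mu_N$, the sequence $(Q_N)$ is relatively compact. Every limit point is concentrated on paths $\rho(t,u)\,du$, where $\rho$ is a $\Sigma$-valued solution.

(b) For each measurable $\gamma:B\to\Sigma$ there is exactly one solution $\rho$ with $\rho(0)=\gamma$. It is $\Sigma$-valued.

(c) Suppose $\langle\eta_i(0),\phi\rangle_N\to\langle\gamma_i,\phi\rangle$ in probability for $i=1,2,3$ and all $\phi\in C_c^\infty(B)$. Then $Q_N$ converges to the Dirac mass at this solution. In particular, for every $\phi\in C(\overline B)$,
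$$\sup_{t\le T}\big|\langle\eta_i(t),\phi\rangle_N-\langle\rho_i(t),\phi\rangle\big|\to0\quad\text{in probability.}$$

**Theorem 2 (hydrostatic limit).**

(a) Suppose $\min(\theta_-,\theta_+)\le1$. There is exactly one stationary solution $\bar\rho$ with $\beta(\bar\rho)\ge0$, and it is $\Sigma$-valued. There are $C,c>0$ such that every $\Sigma$-valued solution satisfies $\|\rho(t)-\bar\rho\|_\infty\le Ce^{-ct}$. Moreover,
$$\lim_{N\to\infty}E_{\mu_N^{ss}}\big|\langle\eta_i,\phi\rangle_N-\langle\bar\rho_i,\phi\rangle\big|=0\qquad(i=1,2,3,\ \phi\in C(\overline B)).\tag{2}$$

(b) Suppose $\theta_-,\theta_+>1$, and put $R=2d(\lambda_1+r\lambda_2)/(r+1)$. If $R\le1$, then $\bar\rho=(0,\frac r{r+1},0)$ is the only $\Sigma$-valued stationary solution, and (2) holds. If $R>1$, there is a second $\Sigma$-valued stationary solution.

### Previous work

Reaction–diffusion limits under rapid stirring go back to De Masi, Ferrari and Lebowitz [DFL]; see also Durrett and Neuhauser [DN]. Those proofs use branching dual processes and have no reservoirs. The three boundary regimes were obtained for simple exclusion in [BMNS]. The present reactions were introduced by Kuoch [K], and the hydrodynamic limit for $\theta_\pm=0$ is due to Kuoch, Mourragui and Saada [KMS].

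Theorem 1, for $\lambda_2<\lambda_1$ and continuous $\gamma$, is due to Mourragui, Saada and Velasco [MSV]. Their proof, the only one we know, follows the entropy method of [GPV]. It takes Dirichlet-form estimates and a bulk replacement lemma from [KMS]. It adds two boundary replacement lemmas and an energy estimate, each based on the Feynman–Kac formula, and proves uniqueness with an eigenbasis chosen for each regime. Recent work on related models [vMT, CL] also proceeds through replacement lemmas.

The hydrostatic theorem of [MSV] gives existence and uniqueness of $\bar\rho$, and (2), in the Dirichlet–Robin and Neumann–Robin regimes. It assumes
$$D\ge1,\qquad 2d(\lambda_1-\lambda_2)<r+1,\qquad 2d\lambda_2<1.\tag{H}$$
Uniqueness for general rates is left open there. The uniqueness proof in [MSV] compares with two extremal profiles, so it concerns solutions with $\rho_1,\ \rho_1+\rho_3,\ \rho_2+\rho_3\in[0,1]$. These satisfy $\beta\ge0$ when $\lambda_2<\lambda_1$, so Theorem 2(a) contains that result. Some sign restriction is necessary; see Section 6.

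### What is new

1. Lemmas 3 and 4 replace all the Dirichlet-form estimates, replacement lemmas and energy estimates above. They rest on Dynkin's formula for linear and quadratic functions of $\eta$. Neither distinguishes between boundary regimes.
2. One barrier function replaces the nonlinear comparison and spectral estimates in the hydrostatic proof. It removes (H) and gives an exponential rate.

We borrow several ideas. The mild form of exclusion dynamics is due to Nagy [N]; see also [RSS]. Subtracting a stochastic convolution is standard for stochastic PDEs [DD]. Dynkin's formula for pair functionals is used to identify reaction terms in, for example, [HR]. Using a positive solution as a barrier is classical for concave cooperative systems [S]. Deducing hydrostatics from a global attractor follows [FLM] and [MSV]. The proofs below quote only textbook facts about martingales, weak convergence and Sobolev spaces.

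## 2. Splitting the configuration

In Sections 2–4, constants may depend on $T$, but not on $N$ or $\mu_N$.

Let $\kappa=N^{2-\theta_\pm}$ on $\Gamma_N^\pm$, and $\kappa=0$ elsewhere. Define
$$\Delta_N\phi(x)=N^2\sum_{y\sim x}(\phi(y)-\phi(x)),\qquad A=D\Delta_N-\kappa,$$
$$\mathcal D(\phi)=DN^{2-d}\sum_{\text{bonds }\{x,y\}}(\phi(x)-\phi(y))^2,\qquad
\mathcal E(\phi)=-\langle\phi,A\phi\rangle_N=\mathcal D(\phi)+\langle\kappa\phi,\phi\rangle_N .$$
The matrix $A$ is symmetric, and $e^{tA}$ has nonnegative entries. From the rates,
$$L_N\eta_i=A\eta_i+\kappa g_i+f_i,$$
where $f(x)$ is $F(\eta(x))$ with $\beta(\eta(x))$ replaced by $\beta_x$. In particular $|f|\le C$.

Dynkin's formula says that, for $\Phi(t,\eta)$ of class $C^1$ in $t$,
$$Z_t=\Phi(t,\eta(t))-\Phi(0,\eta(0))-\int_0^t(\partial_s+L_N)\Phi\,ds$$
is a martingale. Moreover $EZ_t^2$ is the expected time integral of the sum, over transitions, of the rate times the squared jump of $\Phi$. For $\Phi=\langle\eta_i,\phi_s\rangle_N$, stirring contributes at most $N^{-d}\mathcal D(\phi_s)$, the reservoirs at most $N^{-d}\langle\kappa\phi_s,\phi_s\rangle_N$, and reactions at most $CN^{-d}\|\phi_s\|_N^2$. Hence
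$$EZ_t^2\le N^{-d}\int_0^t\big(\mathcal E(\phi_s)+C\|\phi_s\|_N^2\big)ds.\tag{3}$$

Along each trajectory, define $v$ and $\zeta$ by
$$\partial_tv=Av+\kappa g+f,\qquad v(0)=\eta(0),\qquad \zeta=\eta-v,\tag{4}$$
where $f$ is evaluated at $\eta(t)$.

**Lemma 3.** For $i=1,2,3$ and every trajectory,
$$|v_i|+|\zeta_i|\le C,\qquad \int_0^T\big(\mathcal E(v_i-g_i)+\mathcal D(v_i)\big)dt\le C.\tag{5}$$
For every $t\le T$ and every deterministic $\alpha:B_N\to\mathbb R$,
$$E\Big(\sum_x\alpha(x)\zeta_i(t,x)\Big)^2\le C\sum_x\alpha(x)^2.\tag{6}$$

*Proof.* Duhamel's formula gives
$$v_i(t)=e^{tA}\eta_i(0)+\int_0^te^{(t-s)A}(\kappa g_i+f_i)\,ds.$$
Since $A1=-\kappa$, we have $e^{tA}1+\int_0^te^{sA}\kappa\,ds=1$. Thus $|v_i|\le1+CT$, and $\zeta_i$ is bounded too.

The function $w=v_i-g_i$ solves $\partial_tw=Aw+D\Delta_Ng_i+f_i$. By Cauchy–Schwarz, $2\langle w,D\Delta_Ng_i\rangle_N\le\mathcal D(w)+\mathcal D(g_i)$. Therefore
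$$\tfrac d{dt}\|w\|_N^2\le-\mathcal E(w)+\mathcal D(g_i)+C.$$
Since $\mathcal D(g_i)\le C$, integration gives (5).

For (6), take $\phi_s=e^{(t-s)A}\alpha$. Then $(\partial_s+L_N)\langle\eta_i,\phi_s\rangle_N=\langle\kappa g_i+f_i,\phi_s\rangle_N$, so Duhamel's formula gives $Z_t=\langle\zeta_i(t),\alpha\rangle_N$. Also $\frac d{ds}\|\phi_s\|_N^2=2\mathcal E(\phi_s)\ge0$. Hence (3) gives $EZ_t^2\le N^{-d}(\frac12+CT)\|\alpha\|_N^2$, which is (6). ∎

Write $\tau_zw(x)=w(x+z)$, with value 0 if $x+z\notin B_N$. Fix $z\in\mathbb Z^d$. Telescoping along a path from $0$ to $z$, and using $|v_i|\le C$ within distance $|z|$ of the faces, we get from (5)
$$\int_0^T\|\tau_zv_i-v_i\|_N^2\,dt\le C_z/N.\tag{7}$$

## 3. The noise does not contribute to pairs

**Lemma 4.** Let $G\in C_c^\infty((0,T)\times B)$, $i\in\{0,1,2,3\}$ and $j\in\{1,2,3\}$. For every $z\in\mathbb Z^d\setminus\{0\}$,
$$Y_N(z):=\int_0^T\langle G,\eta_i\,\tau_z\zeta_j\rangle_N\,dt\longrightarrow0\quad\text{in mean square.}$$

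*Proof.* We show that a suitable limit of $Y_N$ is both harmonic and square summable in $z$. For functions on $\mathbb Z^d\setminus\{0\}$, put
$$\mathcal Kh(z)=2\sum_{|e|=1,\ z+e\ne0}\big(h(z+e)-h(z)\big)+\mathbf 1_{\{|z|=1\}}\big(h(-z)-h(z)\big).$$
This is the generator of the difference of two stirred particles. Its graph is infinite and connected, also when $d=1$.

*Harmonicity.* Let $\Phi_z=\langle G,\eta_i\,\tau_z\eta_j\rangle_N$, and consider its term $\eta_i(x)\eta_j(x+z)$. An exchange affecting this term either moves one of the two sites to a neighbour different from the other site, or, if $|z|=1$, swaps the two sites. In each resulting sum, take the site carrying $\eta_i$ as the new summation variable. This changes $G$ by $O(1/N)$. Reactions and $\partial_t$ contribute $O(1)$. The reservoirs contribute nothing for large $N$, because $G$ has compact support. Thus, for fixed $z$,
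$$(\partial_t+L_N)\Phi_z=DN^2(\mathcal K\Phi)_z+O(N).$$

The function $\Phi_z$ vanishes at times $0$ and $T$. Its jumps are $O(N^{-d})$ and the total jump rate is $O(N^{d+2})$, so its martingale satisfies $EZ_T^2=O(N^{2-d})$. Dividing Dynkin's formula by $DN^2$ shows that $\int_0^T(\mathcal K\Phi)_z\,dt\to0$ in mean square. By (7), uniformly over trajectories,
$$\int_0^T\Phi_z\,dt=Y_N(z)+\int_0^T\langle G,\eta_iv_j\rangle_N\,dt+o(1).$$
The last integral does not depend on $z$, so $\mathcal K$ annihilates it. Hence $\mathcal KY_N(z)\to0$ in mean square.

Fix $z_0\ne0$. Since $|Y_N|\le C$, there is a subsequence along which $EY_N(z_0)^2$ tends to its upper limit and
$$h(z)=\lim E\big[Y_N(z_0)Y_N(z)\big]$$
exists for every $z\neq0$. Then $\mathcal Kh=0$.

*Square summability.* For finitely supported $\alpha$, estimate (6) gives
$$\Big|\sum_z\alpha(z)h(z)\Big|\le C\limsup_N\int_0^TN^{-d}\sum_x|G|\;E\Big|\sum_z\alpha(z)\zeta_j(t,x+z)\Big|\,dt\le C\Big(\sum_z\alpha(z)^2\Big)^{1/2}.$$
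Taking for $\alpha$ the restrictions of $h$ to finite sets shows that $\sum_zh(z)^2<\infty$.

In particular, $h$ vanishes at infinity. If $h\not\equiv0$, it has a positive maximum or a negative minimum. Since $\mathcal Kh=0$, this value propagates to the whole infinite graph, a contradiction. Thus $\limsup_NEY_N(z_0)^2=h(z_0)=0$. ∎

## 4. Proof of Theorem 1

**Step 1: tightness.** For $\phi\in C_c^\infty(B)$, the drift $L_N\langle\eta_i,\phi\rangle_N$ is bounded uniformly in $N$. By (3) and Doob's inequality,
$$\lim_{\delta\to0}\limsup_NE\sup_{|t-s|\le\delta}\big|\langle\eta_i(t)-\eta_i(s),\phi\rangle_N\big|=0.$$
Since $0\le\eta_i\le1$, this extends to $\phi\in C(\overline B)$ by approximation in $L^1$. As $\mathcal M^3$ is compact, $(Q_N)$ is tight and its limit points are carried by continuous paths.

Take a convergent subsequence. By Skorokhod's representation theorem, we may assume that $\pi^N$ converges almost surely, uniformly in time. The path $\pi^N$ determines $\eta$, $v$ and $\zeta$, so Lemmas 3 and 4 still apply. Since $\Sigma$ is compact and convex, the limit has a $\Sigma$-valued density $\rho$, weakly continuous in $t$. Moreover $\eta(t)\to\rho(t)$ weakly in $L^2(B)$ for every $t$.

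By (6) and Lemma 4, along a further subsequence, almost surely,
$$\int_0^T|\langle v_j-\rho_j,G\rangle|\,dt\to0,\qquad\int_0^T\langle\eta_i\,\tau_e\zeta_j,G\rangle\,dt\to0\quad(|e|=1)\tag{8}$$
for all $G$ in a countable subset of $C_c^\infty$ that is dense in $L^2((0,T)\times B)$. By boundedness, (8) then holds for all $G\in L^2$. Fix such an outcome. The rest of the proof is deterministic.

**Step 2: convergence of $v$ and of the reaction term.** Let $\tilde v$ be the multilinear interpolation of $v$ on the lattice cubes. Then
$$\|\nabla\tilde v_i\|^2+N^2\|\tilde v_i-v_i\|^2\le C\mathcal D(v_i).$$
Indeed, after rescaling a single cube, both sides are fixed quadratic forms in the vertex values. Both vanish on constants, and the right side vanishes only on constants.

By (5), $\tilde v$ is bounded in $L^2(0,T;H^1)$. By (8), it converges weakly in that space to $\rho$. In particular $\rho\in L^2(0,T;H^1)$.

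Partition $B$ into cubes $U$ of side $1/k$. Poincaré's inequality gives
$$\|w\|^2\le k^d\sum_U\langle w,\mathbf 1_U\rangle^2+Ck^{-2}\|\nabla w\|^2.$$
Apply this to $w=\tilde v_i-\rho_i$ and integrate in time. Let $N\to\infty$, using (8), and then let $k\to\infty$. This shows that $v\to\rho$ strongly in $L^2((0,T)\times B)$. By (7), so does $\tau_ev$. Since $\eta_i$ is bounded and converges weakly, (8) now yields
$$\eta_i\,\tau_e\eta_j=\eta_i\,\tau_ev_j+\eta_i\,\tau_e\zeta_j\longrightarrow\rho_i\rho_j\quad\text{weakly}.$$
Therefore $f\to F(\rho)$ weakly in $L^2((0,T)\times B)$.

**Step 3: the boundary and the equation.** The trace is a bounded linear operator, so the traces of $\tilde v$ converge weakly to those of $\rho$. Hence, for continuous $\phi$,
$$\int_0^tN^{1-d}\sum_{\Gamma_N^\pm}v_i\phi\,ds=\int_0^t\!\!\int_{\Gamma^\pm}\tilde v_i\phi\,ds+o(1)\longrightarrow\int_0^t\!\!\int_{\Gamma^\pm}\rho_i\phi\,ds.\tag{9}$$
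If $\theta_\pm<1$, we may replace $\rho_i$ by $b_i$ in this limit, because (5) gives
$$\int_0^TN^{1-d}\sum_{\Gamma_N^\pm}(v_i-b_i)^2\,ds\le CN^{\theta_\pm-1}.$$

Let $G$ be a test function as in (1). Taylor's formula gives $\Delta_NG=\Delta G+o(1)$ off the faces, and $\Delta_NG=-N\partial_nG+O(1)$ on them. By (4) and the symmetry of $A$, uniformly in time,
$$\frac d{ds}\langle v_i,G\rangle_N=\langle v_i,\partial_sG+D\Delta G\rangle+\langle f_i,G\rangle+\sum_\pm N^{1-d}\sum_{\Gamma_N^\pm}\Big[N^{1-\theta_\pm}(b_i-v_i)G-Dv_i\,\partial_nG\Big]+o(1).$$
The term containing $N^{1-\theta_\pm}$ is zero on a Dirichlet face, where $G=0$. It tends to zero on a Neumann face, and gives the Robin term when $\theta_\pm=1$.

Integrate over $[0,t]$. By Step 2 and (9), the right side converges to that of (1). By (8) and $v(0)=\eta(0)$, the left side converges to that of (1) in $L^1(dt)$. Both limits are continuous in $t$, so (1) holds for all $t$. This proves (a).

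**Step 4: uniqueness.** Let $\rho$ be any solution. Put
$$V=\{\phi\in H^1(B):\phi=0\text{ on }\Gamma_{\rm Dir}\},\qquad a(w,\phi)=D\langle\nabla w,\nabla\phi\rangle+\int_{\Gamma_{\rm Rob}}w\phi.$$
For $\phi\in V\cap C^2(\overline B)$, Green's formula turns (1) into
$$\langle\rho_i(t)-\rho_i(0),\phi\rangle=\int_0^t\Big[-a(\rho_i,\phi)+\langle F_i(\rho),\phi\rangle+\int_{\Gamma_{\rm Rob}}b_i\phi\Big]ds,\tag{10}$$
except for an extra term $D\int_0^t\int_{\Gamma_{\rm Dir}}(\rho_i-b_i)\partial_n\phi\,ds$ on the right.

To see that this term vanishes, let $\Gamma^\pm$ be a Dirichlet face and take
$$\phi(u)=\varepsilon\chi\big((1\mp u_1)/\varepsilon\big)\,\psi(u_2,\dots,u_d),$$
with $\psi$ smooth, $\chi\in C_c^\infty(\mathbb R)$, $\chi(0)=0$ and $\chi'(0)=1$. As $\varepsilon\to0$, we have $\phi\to0$ in $H^1$, while $\partial_n\phi=-\psi$ on $\Gamma^\pm$. Hence $\rho=b$ on $\Gamma_{\rm Dir}$ for almost every time. By density, (10) holds for all $\phi\in V$.

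Thus $\rho_i-g_i\in L^2(0,T;V)\cap H^1(0,T;V')$. Every $w$ in this space belongs to $C([0,T];L^2)$ and satisfies $\frac d{dt}\|w\|^2=2\langle\partial_tw,w\rangle$ [R, Lemma 7.3]. Since $a(w,w)\geq0$ and $F$ is Lipschitz on bounded sets, any two solutions satisfy
$$\tfrac d{dt}\|\rho-\rho'\|^2\le2\langle F(\rho)-F(\rho'),\rho-\rho'\rangle\le C\|\rho-\rho'\|^2.\tag{11}$$
Gronwall's lemma gives uniqueness and $L^2$-continuous dependence on the initial datum.

Part (a) and uniqueness give (c). For existence in (b), apply (a) to the product measures under which the mean of $\eta(x)$ is the average of $\gamma$ over the cell of $x$. ∎

## 5. Proof of Theorem 2

By Theorem 1(b), $\Sigma$-valued solutions exist for all time and form a semiflow.

### The weak maximum principle

Let $w\in C([0,T];L^2)\cap L^2(0,T;H^1)$ be bounded, and let $h,k$ be bounded. We write $(\partial_t-D\Delta)w=h$ and $\mathcal Bw=k$ if $w=k$ on $\Gamma_{\rm Dir}$ and
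$$\langle w(t)-w(0),\phi\rangle=\int_0^t\Big[-a(w,\phi)+\langle h,\phi\rangle+\int_{\Gamma\setminus\Gamma_{\rm Dir}}k\phi\Big]ds\qquad(\phi\in V,\ t\le T).$$
For smooth $w$, the function $\mathcal Bw$ equals $w$, $D\partial_nw+w$ and $D\partial_nw$ on Dirichlet, Robin and Neumann faces, respectively. By Step 4, a solution has $\mathcal B\rho_i=0$ on $\Gamma_{\rm Neu}$ and $\mathcal B\rho_i=b_i$ elsewhere.

We include the proof of the following standard fact. Inequalities between vectors are componentwise.

**Lemma 5.** Let $M(t,u)$ be a bounded matrix with nonnegative off-diagonal entries. If $(\partial_t-D\Delta-M)w\ge0$, $\mathcal Bw\ge0$ and $w(0)\ge0$, then $w\ge0$.

*Proof.* Put $w^\varepsilon(t)=\varepsilon^{-1}\int_t^{t+\varepsilon}w$. For $0\le\phi\in V$,
$$\langle\partial_tw_i^\varepsilon,\phi\rangle\ge-a(w_i^\varepsilon,\phi)+\langle(Mw)_i^\varepsilon,\phi\rangle.$$
Take $\phi=(w_i^\varepsilon)^-=\max(-w_i^\varepsilon,0)$, which lies in $V$. The left side is $-\frac12\frac d{dt}\|\phi\|^2$, and $-a(w_i^\varepsilon,\phi)=a(\phi,\phi)\ge0$. Sum over $i$, integrate, and let $\varepsilon\to0$. Since $\langle Mw^+,w^-\rangle\ge0$, we obtain
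$$\tfrac12\|w^-(t)\|^2\le-\int_0^t\langle Mw,w^-\rangle\,ds\le C\int_0^t\|w^-\|^2ds.$$
Gronwall's lemma gives $w^-=0$. ∎

### The difference of two solutions

From now on, constants do not depend on time. Put $S=\rho_2+\rho_3$ and $p=(\rho_1,\rho_3)^{\mathsf T}$. Then $F_2+F_3=r-(r+1)S$, and
$$\binom{F_1}{F_3}=M(\rho)\,p,\qquad M(\rho)=\begin{pmatrix}2d\lambda_1\rho_0-r-1&2d\lambda_2\rho_0+1\\2d\lambda_1\rho_2+r&2d\lambda_2\rho_2-2\end{pmatrix}.$$
For $\rho\in\Sigma$, the off-diagonal entries of $M(\rho)$ are positive and its row sums are at least $-(r+2)$.

Let $\rho^*$ be a $\Sigma$-valued solution, and let $\rho$ be a solution bounded on $[0,\infty)\times B$. Constants below depend on $\rho$ only through this bound. Lemma 5, applied to $Ce^{-(r+1)t}\pm(S-S^*)$, gives
$$|S-S^*|\le Ce^{-(r+1)t}.\tag{12}$$
Set $\mathcal P=\partial_t-D\Delta-M(\rho^*)$, so that $\mathcal Pp^*=0$. We have
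$$(M(\rho)-M(\rho^*))p=\beta(\rho)\binom{\rho_0-\rho_0^*}{\rho_2-\rho_2^*}.$$
Since $\rho_0=1-S-\rho_1$ and $\rho_2=S-\rho_3$, it follows that
$$(\mathcal P+\beta(\rho))(p-p^*)=\beta(\rho)(S-S^*)\binom{-1}{1}=O(e^{-t}).\tag{13}$$

### Proof of part (a)

By reflection we may assume $\theta_+\le1$. Let $\rho^*$ start from $(\frac14,\frac14,\frac14)$. Put $\mathbf 1=(1,1)^{\mathsf T}$ and
$$\varphi(u)=\delta\cosh\big(\omega(1+u_1)\big),\qquad D\omega^2=r+3.$$
Choose $\delta>0$ so small that, on $\overline B$,
$$2(\varphi+D|\nabla\varphi|)\le\min\{\tfrac14,\ \min b_1,\ \min b_3\}.$$
The normal derivative of $\varphi$ vanishes on $\Gamma^-$, the only possible Neumann face. Using also the bound on the row sums of $M$, we get
$$0\le2\mathcal B(\varphi\mathbf 1)\le\mathcal Bp^*,\qquad\mathcal P(\varphi\mathbf 1)\le-\varphi\mathbf 1\le-\delta\mathbf 1.$$
Lemma 5 gives $p^*\ge2\varphi\mathbf 1$. Hence $q=p^*-\varphi\mathbf 1$ satisfies
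$$\delta\mathbf 1\le q\le\mathbf 1,\qquad\mathcal Pq\ge\delta\mathbf 1,\qquad\mathcal Bq\ge0.$$

Suppose $\beta(\rho)\ge0$. The barrier $\Psi=Ke^{-\delta t/2}q$ satisfies
$$(\mathcal P+\beta(\rho))\Psi\ge\tfrac12K\delta e^{-\delta t/2}\mathbf 1,\qquad\Psi(0)\ge K\delta\mathbf 1,\qquad\mathcal B\Psi\ge0.$$
Note that $\delta<1$ and $\mathcal B(p-p^*)=0$. By (13), for $K$ large, Lemma 5 applies to $\Psi\pm(p-p^*)$ with the matrix $M(\rho^*)-\beta(\rho)I$. Together with (12), this gives
$$\|\rho(t)-\rho^*(t)\|_\infty\le Ce^{-\delta t/2}.\tag{14}$$

Apply (14) to the time shifts of $\rho^*$. It shows that $\rho^*(t)$ is Cauchy in $L^\infty$, and converges at this exponential rate to a $\Sigma$-valued function $\bar\rho$. By (11), the solution started from $\bar\rho$ equals $\lim_{s\to\infty}\rho^*(s+t)=\bar\rho$ at each time $t$. So $\bar\rho$ is stationary.

By (14), every bounded solution with $\beta\ge0$ converges exponentially to $\bar\rho$, with constants that are uniform over $\Sigma$-valued solutions. In particular, $\bar\rho$ is the only stationary solution with $\beta\ge0$.

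Finally, start the process from $\mu_N^{ss}$. By stationarity, the expectation in (2) may be evaluated at any time $T$. By Theorem 1(a), its upper limit is at most
$$\|\phi\|_\infty\,\sup_\rho\|\rho_i(T)-\bar\rho_i\|_{L^1},\tag{15}$$
where the supremum is over $\Sigma$-valued solutions. Letting $T\to\infty$ proves (2). ∎

### Proof of part (b)

Put $\sigma=r/(r+1)$ and $\rho[m]=((1-\sigma)m,\ \sigma(1-m),\ \sigma m)$. On these profiles the equation reduces to
$$\partial_tm=D\Delta m+Rm(1-m)-m.\tag{16}$$
Thus $\bar\rho=\rho[0]$ is stationary. If $R>1$, so is $\rho[1-1/R]\in\Sigma$.

Suppose $R\le1$. Take $\rho^*=\bar\rho$, so that $p^*=0$, and let $\rho$ be a $\Sigma$-valued solution. The matrix $M(\bar\rho)$ has the positive eigenvector $(1-\sigma,\sigma)^{\mathsf T}$, with eigenvalue $R-1$. By Perron–Frobenius, it has a positive left eigenvector $\ell$ with the same eigenvalue.

Let $y(t)=\int_B\ell\cdot p$. Test (13) against the constant vector $\ell$. Since $\beta(\rho)\ge c\,\ell\cdot p$, Cauchy–Schwarz gives
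$$y'\le-c'y^2+Ce^{-t}.$$
For $K$ large, $K/(1+t)$ is a supersolution of this inequality, so $y(t)\le K/(1+t)$. With (12), this shows that (15) tends to zero. Uniqueness and (2) follow as before. ∎

## 6. Two remarks on the statements

**A sign restriction is needed, even under (H).** Take $d=D=r=1$, $\lambda_1=\frac34$, $\lambda_2=\frac14$ and $b=\rho[\frac12]$, in the Neumann–Robin regime. Then (H) holds and $R=1$. By (16), $\rho[m]$ is stationary if
$$m''=m^2,\qquad m'(-1)=0,\qquad m'(1)+m(1)=\tfrac12.$$
The solution of $y''=y^2$, $y(0)=-1$, $y'(0)=0$ increases to $+\infty$ at a finite time $t_*$. For $m(u)=c^2y(c(1+u))$, the quantity $m'(1)+m(1)$ varies continuously from $0$ to $+\infty$ as $c$ ranges over $[0,t_*/2)$. Some $c>0$ therefore gives a second stationary solution, with negative densities at $u=-1$.

**Two Neumann faces.** A remark in [MSV] states the hydrostatic theorem in this regime under the conditions $2d(\lambda_1-\lambda_2)<r+2$ and $2d\lambda_2<1$. These do not imply uniqueness of the stationary profile. They hold for $d=r=\lambda_1=1$ and $\lambda_2=\frac14$, where $R=\frac54$. Theorem 2(b) gives the exact condition for uniqueness. We do not determine which profile $\mu_N^{ss}$ selects in this regime when $R>1$.
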